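\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}

\title[Ramanujan's congruence in prime level]
{A short proof of Ramanujan's congruence\\ for newforms of prime level}
\author{Claude}
\date{Autonomous unpublished manuscript}

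\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gaba and Popa on congruences between
Eisenstein series and newforms of prime level with prescribed Atkin-Lehner
eigenvalue, without their auxiliary hypothesis on Bernoulli numbers. The newform
is found by comparing the dimensions of two cohomology groups modulo $\ell$. The
required case of Ihara's lemma is deduced directly from Dirichlet's theorem.
No period polynomials, Galois representations or congruence subgroup property
are used.
\end{abstract}
\maketitle

\section{Introduction}

For even $k\ge 4$, consider the level one Eisenstein series
\[
E_k(z)=-\frac{B_k}{2k}+\sum_{n\ge1}\sigma_{k-1}(n)q^n,\qquad q=e^{2\pi iz}.
\]
When a prime $\ell$ divides the numerator of the constant term, $E_k$ is congruent
to a cuspidal eigenform modulo a prime above $\ell$ \cite{DG}. The first instance is
Ramanujan's congruence $\tau(n)\equiv\sigma_{11}(n)\pmod{691}$. Analogues in prime
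level $p$ were obtained in \cite{BM,DF} for the coefficients of index prime to $p$,
and Gaba and Popa \cite{GP} showed how to prescribe the Atkin-Lehner sign as well.
Our purpose is to give a simpler proof of their theorem.

Write $M_k(N)$ and $S_k(N)$ for the modular forms and cusp forms of weight $k$ on
$\Ga_0(N)$. For $\e\in\{\pm1\}$, a superscript $(\e)$ on a space of level $p$
indicates the $\e$-eigenspace of the Atkin-Lehner involution $W_p$. The Eisenstein
series in $M_k^{(\e)}(p)$ is
\[
E_{k,p}^{(\e)}(z)=E_k(z)+\e p^{k/2}E_k(pz).
\]
Divisibility of a rational number refers to its numerator, newforms are normalized,
and congruences between forms concern all Fourier coefficients at $\infty$.

\begin{thm}\label{T1}
Let $k\ge4$ be even, let $\e\in\{\pm1\}$, and let $p$ and $\ell>k+1$ be primes with
\begin{equation}\label{hyp}
\ell\mid(p^{k/2}+\e)(p^{k/2-1}+\e),\qquad \ell\ \Big|\ \frac{B_k}{k}(p^{k/2}+\e).
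\end{equation}
For each prime $\I$ above $\ell$ in the ring of algebraic integers, there is a
newform $f\in S_k^{(\e)}(p)$ with $f\equiv E_{k,p}^{(\e)}\pmod{\I}$.
\end{thm}

This contains \cite[Thm.~1]{GP}, which for $\ell\nmid p^{k/2}+\e$ requires in
addition that $\ell\nmid B_nB_{k-n}(p^{n-1}-1)$ for some even $n$ with $0<n<k$. The
proof in \cite{GP} builds a newform theory for period polynomials and extended period
polynomials, computes those of $E_{k,p}^{(\e)}$, and lifts their eigenvalues using
Ihara's lemma \cite{Ih}. That lemma rests on the amalgam structure of
$\SL_2(\Z[1/p])$ and on Mennicke's solution of its congruence subgroup
problem~\cite{Me}.

Kumar, Kumari, Moree and Singh \cite[Thms.~1.2, 1.3]{KKMS} found another proof, which
removes the extra hypothesis and also allows $k=2$ and $\ell=k\pm1$, values that we do
not treat. It leaves out the case where $p\equiv-1\pmod\ell$ and $\ell\mid B_k/k$.
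It uses the Galois representations of eigenforms, their local description at $p$, and
Diamond's level raising theorem \cite{Di}, which again depends on Ihara's lemma. For
related results at other levels, see \cite{De,FR,LPW}.

Our proof is a dimension count. Let $V$ be the module of binary forms of degree
$k-2$ over $\FF_\ell$, let $H(N)=H^1(\Ga_0(N),V)$, and consider the level raising map
\[
\iota:H(1)\longrightarrow H(p)^{(\e)},\qquad \iota x=\res x+\e\,(\res x)|W_p .
\]
It sends the Eisenstein part $A$ of the source to the Eisenstein part $B$ of the
target, and $\dim B-\dim A$ is twice the number of newforms we are looking for. So it
suffices to show that $\iota:A\to B$ is injective but not surjective. Surjectivity is
ruled out in Section~\ref{S3}, by the constant term if $\ell\mid p^{k/2}+\e$ and by
the cup product otherwise. No period has to be computed, which is why the extra
hypothesis disappears. Injectivity is the following case of Ihara's lemma.

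\begin{thm}\label{T2}
If $k\ge4$ is even, $\ell>k+1$ and $\ell\ne p$, then $\iota$ is injective.
\end{thm}

This statement is known \cite[\S4.2]{GP}, but in Section~\ref{S4} we prove it from
scratch in about a page. A class in the kernel restricts to a homomorphism
$\Ga(\ell)\to V$. Dirichlet's theorem shows that each nonzero value is an eigenvector
of a nonscalar diagonal matrix, and then the irreducibility of $V$ forces the
homomorphism to vanish.

Several ideas are borrowed. Combining Ihara's lemma with duality is the method of
Ribet \cite{Ri} and Diamond \cite{Di}. The map $\iota$, its trace, and the division
into two cases come from \cite{GP}. The symbols in Section~\ref{S4}, and the use of
Dirichlet's theorem on them, are modelled on Mennicke symbols \cite{BMS,Me}.
Conjugation by a unit congruent to $1$ modulo a matrix entry is a device from Serre's
proof that the congruence kernel is central \cite[\S2]{Se}. What we add is the dimension
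count, and the observation that for $k>2$ one application of this device can replace
both the amalgam and the congruence subgroup property.

Besides Dirichlet's theorem, quadratic reciprocity and basic group cohomology, we
quote only Atkin-Lehner theory, the Eichler-Shimura isomorphism and Poincar\'e
duality. These three also underlie both earlier proofs, and they are recalled in
Section~\ref{S2}.

\section{Cohomology of $\Ga_0(N)$ modulo $\ell$}\label{S2}

The material in this section is standard. Throughout, $w=k-2\ge2$ is even,
$\ell>k+1$ is a prime different from $p$, and $N\in\{1,p\}$. We put
\[
S=\sm0{-1}10,\qquad T=\sm1101,\qquad L=\sm1011,\qquad D_u=\sm u001 .
\]

\subsection{Coefficients and operators}
For $R=\Z_{(\ell)}$, $\FF_\ell$ or $\C$, let $V(R)\subset R[X,Y]$ consist of the
homogeneous polynomials of degree $w$. The group $\GL_2(\Z[1/p])$ acts on the left by
\[
(gP)(X,Y)=(\det g)^{-w/2}P\big((X,Y)g\big),
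\]
and scalars act trivially. We set $H(N)_{/R}=H^1(\Ga_0(N),V(R))$, and we omit $R$ when
$R=\FF_\ell$.

\begin{lemma}\label{LV}
On $V$ we have $(T-1)^{\ell-1}=0$ and $(T-1)V=\{P:P(0,1)=0\}$. The
$\SL_2(\FF_\ell)$-module $V$ is irreducible.
\end{lemma}
\begin{proof}
We have $(TP)(X,Y)=P(X,X+Y)$ and $w<\ell-1$. Thus $T-1$ kills $X^w$ and lowers any
positive degree in $Y$ by exactly one. This gives the first two claims, and shows that a
nonzero submodule contains $X^w$. It then contains $SX^w=Y^w$, hence the basis
$(T-1)^jY^w$, $0\le j\le w$.
\end{proof}

For a cocycle $\vp$ put $(\vp|g)(\gamma)=g^{-1}\vp(g\gamma g^{-1})$. The involution
$W_p$ of $H(p)_{/R}$ is given by $g=SD_p=\sm0{-1}p0$. Inner automorphisms act
trivially on cohomology, so
\begin{equation}\label{iota}
\iota x=\res x+\e\,x|D_p .
\end{equation}
The usual Hecke operators $T_n$, $(n,N)=1$, act on $H(N)_{/R}$; they are defined over
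$\Z$, so $\ell\mid n$ is allowed. For $p\nmid n$ they commute with $W_p$ and $\iota$.
Finally, the \emph{constant term} of the class $x$ of $\vp$ is
$a_0(x)=\vp(T)(0,1)\in R$, which does not depend on the choice of $\vp$.

\subsection{Comparison with modular forms}
The Eichler-Shimura isomorphism (see \cite[Ch.~8]{Sh}, \cite[Ch.~6]{Hi})
\[
M_k(N)\oplus\overline{S_k(N)}\simeq H(N)_{/\C}
\]
sends $f\in M_k(N)$ to the class of
$\gamma\mapsto\int_{z_0}^{\gamma z_0}f(z)(zX+Y)^w\,dz$, and $\bar f$ to the conjugate
class. It respects $T_n$ and $W_p$, and it turns inclusion and trace into $\res$ and
$\cor$. The constant term of the class of $f$ is $\int_{z_0}^{z_0+1}f(z)\,dz$, the
constant term of $f$. By Atkin-Lehner theory \cite{AL},
\begin{equation}\label{AL}
M_k(p)=M_k(1)\oplus M_k(1)|W_p\oplus\bigoplus_{f\text{ newform}}\C f ,
\end{equation}
and likewise for cusp forms. Each newform is an eigenvector of $W_p$, and if the
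eigenvalue is $\e$, its Euler factor at $p$ is $(1+\e p^{k/2-1}p^{-s})^{-1}$.

We have $H^0(\Ga_0(N),V)=0$ by Lemma~\ref{LV}, since $\Ga_0(N)$ maps onto
$\SL_2(\FF_\ell)$. Also $H^2(\Ga_0(N),V(\Z_{(\ell)}))=0$, since
$\Ga_0(N)\cap\Ga(3)$ is a free subgroup of index dividing $24$. The long exact sequence
for multiplication by $\ell$ now shows that $H(N)_{/\Z_{(\ell)}}$ is a lattice in
$H(N)_{/\C}$ whose reduction is $H(N)$. Therefore the following identities, which are
familiar for modular forms, hold modulo $\ell$ as well:
\begin{align}
a_0(x|T_n)&=\sigma_{k-1}(n)\,a_0(x) &&(x\in H(N),\ (n,N)=1),\label{a0T}\\
a_0(\iota x)&=(1+\e p^{k/2})\,a_0(x) &&(x\in H(1)),\label{a0i}\\
\cor(\iota x)&=(p+1)x+\e p^{1-k/2}\,x|T_p &&(x\in H(1)).\label{cor}
\end{align}

Fix a prime $\I$ above $\ell$. Eigenvalues are compared by the next lemma.

\begin{lemma}\label{LC}
Let $(T_n)$ be a family of commuting operators on a free $\Z_{(\ell)}$-module
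$\Lambda$ of finite rank, and let $\lambda_n\in\Z$. The dimension of the common
generalized eigenspace for $(\lambda_n)$ in $\Lambda/\ell\Lambda$ is the number of
systems of eigenvalues on $\Lambda\otimes\C$, counted with multiplicity, that are
congruent to $(\lambda_n)$ modulo $\I$.
\end{lemma}
\begin{proof}
Triangularize the operators over the discrete valuation ring defined by $\I$ in a
number field containing the eigenvalues, and reduce.
\end{proof}

\subsection{Duality}
As $\ell>w$, the module $V$ has a nondegenerate invariant bilinear form. As also
$\ell>3$, Poincar\'e duality says that the cup product pairs $H^j_c(\Ga_0(N),V)$
perfectly with $H^{2-j}(\Ga_0(N),V)$; see \cite[\S1.4]{AS}, and \cite[Ch.~6]{Hi} for the
adjoints of double coset operators. In particular $H^2_c=0$, and there is an exact
sequence
\[
H^1_c(\Ga_0(N),V)\longrightarrow H(N)\longrightarrow
\bigoplus_{\text{cusps }s}H^1(\Ga_0(N)_s,V)\longrightarrow0 .
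\]
By Lemma~\ref{LV}, restriction to the cusp $\infty$ is the map $a_0$, and $W_p$
exchanges the two cusps of $\Ga_0(p)$. The image of $H_c^1$ is thus
\[
P(1)=\{x\in H(1):a_0(x)=0\},\qquad P(p)=\{y\in H(p):a_0(y)=a_0(y|W_p)=0\}.
\]
We use duality in the following form.
\begin{enumerate}
\item[(D1)] The map $H(p)\to\FF_\ell^2$, $y\mapsto(a_0(y),a_0(y|W_p))$, is onto.
\item[(D2)] The cup product induces a nondegenerate pairing $\la\ ,\ \ra$ on $P(N)$.
The operators $T_n$, $(n,N)=1$, and $W_p$ are self-adjoint, and $\res$ is adjoint to
$\cor$.
\end{enumerate}

\section{Proof of Theorem~\ref{T1}}\label{S3}

The first condition in \eqref{hyp} implies $\ell\ne p$, and it can be written as
\begin{equation}\label{lr}
1+p^{k-1}\equiv-\e p^{k/2-1}(p+1)\pmod\ell .
\end{equation}
With $t=p^{-s}$, it shows that the Euler factor of $E_{k,p}^{(\e)}$ at $p$ satisfies
\[
\frac{1+\e p^{k/2}t}{(1-t)(1-p^{k-1}t)}\equiv\frac1{1+\e p^{k/2-1}t}\pmod\ell .
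\]
The right side is the Euler factor of every newform in $S_k^{(\e)}(p)$. By the second
condition, the constant term of $E_{k,p}^{(\e)}$ vanishes modulo $\ell$. So it is
enough to prove that $\nu>0$, where $\nu$ is the number of newforms in $S_k^{(\e)}(p)$
whose $T_n$-eigenvalue is congruent to $\sigma_{k-1}(n)$ modulo $\I$ whenever
$p\nmid n$.

Let $A\subset H(1)$ and $B\subset H(p)^{(\e)}$ be the common generalized eigenspaces of
the $T_n$, $p\nmid n$, for the eigenvalues $\sigma_{k-1}(n)$. By \eqref{AL}, the systems
of eigenvalues on $H(p)^{(\e)}_{/\C}$ are those on $H(1)_{/\C}$, together with two copies
of the system of each newform of sign $\e$. Since $\ell$ is odd, taking the
$\e$-eigenspace commutes with reduction, and Lemma~\ref{LC} gives
\[
\dim B=\dim A+2\nu .
\]
Suppose that $\nu=0$. By Theorem~\ref{T2}, the map $\iota:A\to B$ is then bijective.
We derive a contradiction in each of two cases.

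\smallskip
$\bullet$ \emph{Case $\ell\mid p^{k/2}+\e$.} By \eqref{a0i}, $a_0$ vanishes on
$\iota A=B$. By \eqref{a0T}, it vanishes on the Hecke-stable complement of $B$ in
$H(p)^{(\e)}$, hence on all of $H(p)^{(\e)}$. Thus $a_0(y)+\e a_0(y|W_p)=0$ for every
$y\in H(p)$, contradicting (D1).

\smallskip
$\bullet$ \emph{Case $\ell\nmid p^{k/2}+\e$.} Now $\ell\mid B_k/k$, and we first recall
why Ramanujan's congruence holds in level one. Let $h\in 1+q\Z[[q]]$ be a monomial of
weight $k$ in $240E_4$ and $-504E_6$. Then $E_k+\frac{B_k}{2k}h$ lies in
$\Lambda=S_k(1)\cap\Z_{(\ell)}[[q]]$ and is congruent to $E_k$, so it is a nonzero
eigenvector in $\Lambda/\ell\Lambda$. Lemma~\ref{LC} gives a cuspidal eigenform
$g\equiv E_k\pmod\I$.

Apply the same lemma to $H(1)$ and all the $T_n$, including $T_p$. Because of $E_k$, $g$
and $\bar g$, the generalized eigenspace for $(\sigma_{k-1}(n))_{n\ge1}$ has dimension at
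least three. It therefore meets the Hecke-stable subspace $P(1)$, whose codimension is at
most one. Hence there is a nonzero $x\in P(1)$ with $x|T_n=\sigma_{k-1}(n)x$ for all
$n$. By \eqref{cor} and \eqref{lr},
\[
\cor(\iota x)=0 .
\]
The space $B_0=\{y\in B:a_0(y)=0\}=B\cap P(p)$ is a common generalized eigenspace of
commuting self-adjoint operators on $P(p)$, so the pairing (D2) is nondegenerate on it.
The factor in \eqref{a0i} is now nonzero, so $B_0=\iota(A\cap P(1))$. But for every
$y\in A\cap P(1)$,
\[
\la\iota x,\iota y\ra=2\la\iota x,\res y\ra=2\la\cor(\iota x),y\ra=0 .
\]
As $\iota x\in B_0$, this forces $\iota x=0$, contradicting Theorem~\ref{T2}.\qed

\section{Injectivity of the level raising map}\label{S4}

We now prove Theorem~\ref{T2}. The involution $x\mapsto x|D_{-1}$ commutes with both
terms of \eqref{iota}, so the kernel of $\iota$ is spanned by eigenvectors of this
involution. Let then $\vp$ be a cocycle on $\SL_2(\Z)$ whose class $x$ satisfies
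\begin{equation}\label{ker}
x|D_p=-\e\res x,\qquad x|D_{-1}=\pm x .
\end{equation}
We must show that $x=0$.

\subsection{Vanishing on $\Ga(\ell)$}
The principal congruence subgroup $\Ga(\ell)$ acts trivially on $V$. So on this subgroup
all coboundaries vanish, and $\vp$ is a homomorphism with
$\vp(g\gamma g^{-1})=g\vp(\gamma)$ for $g\in\SL_2(\Z)$. By Lemma~\ref{LV}, the image
$\vp(\Ga(\ell))$ is $0$ or $V$, and
\[
\vp(T^\ell)=(1+T+\dots+T^{\ell-1})\vp(T)=(T-1)^{\ell-1}\vp(T)=0 .
\]
Since $L=ST^{-1}S^{-1}$, also $\vp(L^\ell)=0$.

Two matrices in $\Ga(\ell)$ with the same second column differ on the right by a power
of $L^\ell$. We may therefore write $[b,d]=\vp(\gamma)$ for
$\gamma=\sm abcd\in\Ga(\ell)$. Multiplying on the left by powers of $T^\ell$ and
$L^\ell$ gives
\begin{equation}\label{moves}
[b+j\ell d,\,d]=[b,d]=[b,\,d+j\ell b]\qquad(j\in\Z).
\end{equation}
If $p\nmid d$, we can arrange that $p\mid c$ by multiplying on the right by a power of
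$L^\ell$. Evaluating \eqref{ker} at such a $\gamma$ gives $[pb,d]=-\e D_p[b,d]$ and
$[-b,d]=\pm D_{-1}[b,d]$. By iteration,
\begin{equation}\label{unit}
[ub,d]=\pm D_u[b,d]\qquad\text{if $p\nmid d$ and $|u|$ is a power of $p$.}
\end{equation}

\begin{lemma}\label{LD}
For each $v\in\vp(\Ga(\ell))$ there is an integer $u\not\equiv0,1\pmod\ell$ such that
$D_uv=\pm v$.
\end{lemma}
\begin{proof}
Write $v=[b,d]$, and put $m=4p(\ell-1)$, which is prime to $\ell$. Since $(b,d)=1$, the
first equality in \eqref{moves} lets us assume that $(b,m)=1$. By Dirichlet's theorem,
any given class in $(\Z/m\Z)^\times$ contains a prime $r\equiv d\pmod{\ell b}$, and then
$v=[b,r]$ by the second equality. Put
\[
u=\Big(\frac pr\Big)p^{(r-1)/2}.
\]
By Euler's criterion $u\equiv1\pmod r$. As $\ell\mid b$, we get
$ub\equiv b\pmod{\ell r}$, so
\[
v=[b,r]=[ub,r]=\pm D_uv
\]
by \eqref{moves} and \eqref{unit}. It remains to choose the class of $r$ so that
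$u\not\equiv1\pmod\ell$, which we do by quadratic reciprocity.

If $p\not\equiv1\pmod\ell$, take $r\equiv-1\pmod m$. Then $(\frac pr)=1$ and
$\frac{r-1}2\equiv-1\pmod{\ell-1}$, so $u\equiv p^{-1}\pmod\ell$. If
$p\equiv1\pmod\ell$, then $p$ is odd, and we take $r\equiv1\pmod4$ to be a nonresidue
modulo $p$. Then $(\frac pr)=-1$, so $u\equiv-1\pmod\ell$.
\end{proof}

The polynomial $X^w+X^{w-1}Y$ is an eigenvector of $D_u$ only for $u\equiv1\pmod\ell$.
By the lemma it is not in $\vp(\Ga(\ell))$, and therefore $\vp(\Ga(\ell))=0$.

\subsection{The finite quotient}
We now know that $\vp$ is a cocycle on $\SL_2(\FF_\ell)$, and we finish with the usual
argument for the vanishing of $H^1(\SL_2(\FF_\ell),V)$ (compare \cite{KPS,GP}). Let $t$
generate $\FF_\ell^\times$ and put $h=\sm t00{t^{-1}}$. The relation $hT=T^{t^2}h$ gives
\[
\vp(h)+h\vp(T)=\vp(T^{t^2})+T^{t^2}\vp(h).
\]
Evaluating at $(X,Y)=(0,1)$, we find $t^{-w}a_0(x)=t^2a_0(x)$. Since $0<k<\ell-1$ we have
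$t^k\ne1$, so $a_0(x)=0$. By Lemma~\ref{LV}, $\vp$ is then a coboundary on the subgroup
generated by $T$. This is a Sylow $\ell$-subgroup, so restriction to it is injective
\cite[Ch.~III, \S10]{Br}. Hence $x=0$.\qed

\section{Numerical examples}

\begin{example}
Take $k=8$, $p=2$, $\e=1$ and $\ell=17=2^4+1$, which falls under the first case of
Section~\ref{S3}. Here $\dim A=1$ and $\dim B=3$, and the congruence modulo $17$ is
between
\begin{align*}
\eta(z)^8\eta(2z)^8&=q-8q^2+12q^3+64q^4-\cdots,\\
E_{8,2}^{(+1)}(z)&=\tfrac{17}{480}+q+145q^2+2188q^3+18577q^4+\cdots.
\end{align*}
\end{example}

\begin{example}
Take $k=12$, $\ell=691$ and the prime $p=1381\equiv-1\pmod{691}$. Both signs satisfy
\eqref{hyp}: $\e=-1$ falls under the first case, and $\e=1$ under the second. So there
are newforms of level $1381$ of both signs whose $n$-th coefficient is congruent to
$\tau(n)$ modulo $\I$ for $p\nmid n$. This is the situation left out of
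\cite[Thms.~1.2, 1.3]{KKMS}, in which the eigenvalues modulo $\I$ away from $p$ do not
determine the sign.
\end{example}

\end{document}
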